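\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Crouzeix's inequality without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A12, 47A25; Secondary 47A10, 15A60}
\keywords{numerical range, $q$-numerical range, complete spectral set, resolvent condition, Dini condition}

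\begin{document}

\begin{abstract}
For a Hilbert space operator $A$ and a modulus of continuity $\omega\leq1$, consider the resolvent points $z$ for which some unimodular $\xi$ satisfies
\[
 \Re\bar\xi\ip{(A-z)x}{x}\leq\norm{(A-z)x}\,\omega\bigl(\norm{(A-z)x}\bigr),
 \qquad \norm x=1.
\]
Let $W_\omega(A)$ be the closure of the set of all other points. It lies inside the closed numerical range and need not be convex or connected. We show that the best complete spectral constant of the sets $W_\omega(A)$ contained in the unit disk satisfies
\[
 e^{D/400}\leq\mathfrak C_\omega\leq Ce^{CD},
 \qquad D=\int_0^1\omega(t)\,\frac{dt}t,
\]
with $C$ absolute. It follows that a compact set $K\supseteq\sigma(A)$ satisfying an exterior Dini condition is a complete spectral set for $A$, up to a constant, whenever $\norm{(z-A)^{-1}}\leq1/\dist(z,K)$ off $K$. This implication fails at every reentrant corner and for some $C^1$ domains.
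\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a bounded operator on a complex Hilbert space $H$. A compact set $K\supseteq\sigma(A)$ is a \emph{complete $C$-spectral set} for $A$ if
\[
 \norm{F(A)}\leq C\max_{z\in K}\norm{F(z)}
\]
whenever $F$ is a matrix-valued function, of any size, holomorphic near $K$. The word ``complete'' is dropped when only scalar functions are tested.

The basic example is the closure of the numerical range
\[
 W(A)=\{\ip{Ax}{x}:\norm x=1\}.
\]
Delyon and Delyon \cite{DD} obtained a constant depending on its shape, Crouzeix \cite{C07} an absolute constant, and Crouzeix and Palencia \cite{CP} the constant $1+\sqrt2$. The optimal value $2$, conjectured in \cite{C04}, is due to Jin \cite{Jin} and to Lorist and Schwenninger \cite{LS} for scalar functions, and to OpenAI \cite{OAI} for matrix-valued ones. The gain from enlarging $W(A)$ is also understood. For the scaled $q$-numerical range
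\[
 \Omega_q(A)=\{q^{-1}\ip{Ax}{y}:\norm x=\norm y=1,\ \ip xy=q\}
\]
of O'Loughlin and Rani \cite{OR}, the best scalar constant is $\max\{1,2|q|/(1+\sqrt{1-|q|^2})\}$, by work of Aouichaoui and O'Loughlin \cite{AO} and of Jin \cite{Jin}.

All these sets are convex, so they give no information on a function with a singularity in the convex hull of the spectrum. We ask how far one can go \emph{inside} $W(A)$. For a compact convex set $K$, the inclusion $W(A)\subseteq K$ is equivalent to
\begin{equation}\label{eq:R}
 \sigma(A)\subseteq K,\qquad
 \norm{(z-A)^{-1}}\leq\frac1{\dist(z,K)}\quad(z\notin K),
\end{equation}
and this condition makes sense for every compact set. The question of whether it implies a spectral estimate goes back to Stampfli \cite{St}. Positive results are known for finite intersections of disks of the sphere \cite{BBC}, for domains satisfying an exterior disk condition \cite{DEY1}, for numerical ranges with disks removed \cite{CG,CG2}, and, with the best constants to date, for real-analytic Jordan domains \cite{PT}. Each of them uses disks tangent to $K$ from outside, which bound the double-layer potential of $A$ from below. For the unit disk, Chalmoukis, Tsikalas and Yakubovich \cite{CTY} allow an integrable negative part when the spectrum meets the circle at one point.

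We replace supporting half-planes by a weaker condition. Given a modulus $\omega$, let $E_\omega(A)$ consist of those $z\notin\sigma(A)$ for which there is a unimodular $\xi$ with
\begin{equation}\label{eq:support}
 \Re\bar\xi\ip{(A-z)x}{x}\leq\norm{(A-z)x}\,\omega\bigl(\norm{(A-z)x}\bigr)
 \qquad(\norm x=1),
\end{equation}
and put $W_\omega(A)=\C\setminus\Int E_\omega(A)$. Then
\[
 \sigma(A)\subseteq W_\omega(A)\subseteq\overline{W(A)}.
\]
If $\omega$ is replaced by the negative constant $-\sqrt{1-|q|^2}$, the strict form of \eqref{eq:support} describes the complement of $\Omega_q(A)$ (Proposition \ref{prop:q}). The sets $W_\omega(A)$ therefore continue the scaled $q$-numerical ranges to the inside of $W(A)$.

Our main result, Theorem \ref{thm:main}, determines exactly how far the spectral estimate survives. If $W_\omega(A)$ lies in a closed disk of radius $r$, then
\begin{equation}\label{eq:main}
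 \norm{F(A)}\leq C\exp\Bigl(C\int_0^r\omega(t)\,\frac{dt}t\Bigr)
 \max_{z\in W_\omega(A)}\norm{F(z)},
\end{equation}
where $C$ is absolute. The exponential dependence is necessary, and there is no estimate when the integral diverges. Nothing is assumed about the shape of $W_\omega(A)$: it may have holes, cusps, and infinitely many components and corners.

Theorem \ref{thm:geometric} deduces that \eqref{eq:R} implies a complete spectral estimate for every set with an exterior Dini condition. Theorem \ref{thm:corners} shows that a piecewise Dini-smooth Jordan domain has this property precisely when it has no reentrant corner, and that $C^1$ smoothness is not enough. We do not recover the constant $2$ at $\omega=0$. Nor do we determine the exact smoothness threshold for \eqref{eq:R}, which lies between $C^1$ and Dini.

The main difficulty is that \eqref{eq:support} gives no uniform lower bound for the double-layer potential. In Section \ref{sec:core} we expand its integral along a martingale, so that each term is tested at a single scale. The martingale is a matrix-weighted form of the one used by Coifman, Jones and Semmes \cite{CJS} for the Cauchy integral. Each corner produces an error at every scale, and we sum these errors by means of Kato's inequality for fractional powers \cite{Ka}. In Section \ref{sec:transfer} the local estimates are assembled using Vitushkin's localization operator and Jones's interpolating functions \cite{Jo}. The proof does not use the results of \cite{Jin,LS,OAI}.

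\section{Supporting pairs and resolvent disks}\label{sec:pairs}

We write $X\lesssim Y$ if $X\leq CY$ with $C$ absolute, and $X\asymp Y$ if also $Y\lesssim X$. For a unit vector $x$, set $m_x=\ip{Ax}{x}$ and $\Delta_x=\norm{(A-m_x)x}$, so that
\[
 \norm{(A-z)x}^2=|m_x-z|^2+\Delta_x^2.
\]
We begin with the description of $\Omega_q(A)$ that motivates \eqref{eq:support}.

\begin{proposition}\label{prop:q}
Let $A$ be a matrix of order at least $2$, let $0<|q|\leq1$, and put $s=\sqrt{1-|q|^2}$. Then $z\notin\Omega_q(A)$ if and only if there is a unimodular $\xi$ such that $\Re\bar\xi(m_x-z)<-s\norm{(A-z)x}$ for all unit vectors $x$.
\end{proposition}

\begin{proof}
We may take $z=0$. By \cite{Ts}, $\Omega_q(A)$ is the union of the closed disks with centres $m_x$ and radii $s\Delta_x/|q|$. Thus $0\in\Omega_q(A)$ exactly when $|m_x|\leq s\norm{Ax}$ for some $x$, and such an $x$ rules out every $\xi$.

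If no $\xi$ works, apply the minimax theorem to $\Re\bar\xi\tr(PA)+s(\tr PA^*A)^{1/2}$, for $|\xi|\leq1$ and density matrices $P$. It gives a $P$ with $|\tr PA|\leq s(\tr PA^*A)^{1/2}$. Among density matrices with this value of $\tr PA$, the quantity $\tr PA^*A$ is maximized at an extreme point. There are only three real linear constraints, so that point has rank one and provides $x$.
\end{proof}

A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to[0,\infty)$ such that $\omega(t)/t$ is nonincreasing. It is continuous and subadditive. Put
\[
 \hat\omega(t)=t\omega(t),\qquad\hat\omega(0)=0,\qquad
 D_\omega(r)=\int_0^r\omega(t)\,\frac{dt}t.
\]
For $\lambda\geq1$ and $\rho,t>0$ we have
\begin{equation}\label{eq:modulus}
\begin{gathered}
 \omega(\lambda t)\leq\lambda\omega(t),\qquad
 D_\omega(\lambda t)\leq\lambda D_\omega(t),\qquad
 \omega(t)\leq D_\omega(t),\\
 \hat\omega(\rho)\leq\omega(t)(t+\rho^2/t).
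\end{gathered}
\end{equation}
A pair $(z,\xi)$ satisfying \eqref{eq:support} will be called \emph{$\omega$-supporting} for $A$.

\begin{lemma}\label{lem:disks}
Let $(z,\xi)$ be $\omega$-supporting for $A$, let $r>0$, and put $\delta=\omega(r)$.
\begin{enumerate}
\item If $\delta\leq1/4$, then $\norm{(A-z-r\xi)x}\geq(1-2\delta^2)r$ for every unit vector $x$.
\item If $\delta\leq1/25$ and $z\notin\sigma(A)$, then the closed disk with centre $z+r\xi$ and radius $r/2$ lies in $E_{7\omega_r}(A)$, where $\omega_r(t)=\min\{\omega(t),\delta t/r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\rho=\norm{(A-z)x}$. Since $\omega(\rho)\leq\delta(1+\rho/r)$,
\[
 \norm{(A-z-r\xi)x}^2\geq r^2+\rho^2-2r\hat\omega(\rho)
 \geq r^2+\tfrac12\rho^2-2\delta r\rho\geq(1-2\delta^2)r^2.
\]

(2) Let $w$ lie in the disk, and now put $\rho=\norm{(A-w)x}$. Then
\[
 \Re\bar\xi(m_x-w)\leq-r/2+\hat\omega(\rho+3r/2).
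\]
For $\rho\geq r$ the right side is at most $7\hat\omega(\rho)=7\hat\omega_r(\rho)$. For $\rho\leq r$ it is at most $-r/4$, which forces $\rho\geq r/4$. Hence $(w,\xi)$ is $7\omega_r$-supporting and $A-w$ is bounded below. The same applies with any smaller $r$. The union of all these disks and $\{z\}$ is connected, contains a resolvent point, and contains no approximate eigenvalue. It therefore misses $\sigma(A)$.
\end{proof}

\section{Nearly circular domains and the double-layer potential}\label{sec:core}

For an open set $G\supseteq\sigma(A)$, let $\M(G)$ be the supremum of $\norm{F(A)}$ over all holomorphic matrix-valued $F$ with $\norm F\leq1$ on $G$. It is finite by Cauchy's formula, and it decreases as $G$ grows. If $(g_\alpha)$ is a measurable family of holomorphic $k\times k$ matrix functions and $x\in\C^k\otimes H$ is a unit vector, then
\begin{equation}\label{eq:column}
 \int\norm{g_\alpha(A)x}^2\,d\alpha\leq\M(G)^2\sup_{z\in G}\int\norm{g_\alpha(z)}^2\,d\alpha.
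\end{equation}
To see this, expand in an orthonormal basis of $L^2(d\alpha)$ and apply the definition of $\M(G)$ to finite columns of coefficients.

In this section $\varepsilon>0$ is smaller than a suitable absolute constant, $R\geq20/\varepsilon$, and $\nu$ is a modulus with $\nu(t)\geq t/R$ and $D_\nu(1)\leq\varepsilon$. Let $h_0(s)=\sqrt{R^2-s^2}-R$. We are given real functions $h,\theta$ on $[-10,10]$ such that $h\geq h_0$, with equality for $|s|\geq1$, and
\begin{equation}\label{eq:semiconvex}
 |\theta(s)|\leq\varepsilon,\qquad
 h(s')\geq h(s)+\theta(s)(s'-s)-\hat\nu(|s'-s|).
\end{equation}
Then $h$ is $\varepsilon$-Lipschitz and $h'=\theta$ almost everywhere. Write $\gamma(s)=s+ih(s)$ and $\gamma'(s)=1+i\theta(s)$. Let $\Gamma$ be the circle $|z+iR|=R$ with the graph of $h_0$ over $[-1,1]$ replaced by that of $h$. Orient $\Gamma$ clockwise and let $G$ be its exterior.

\begin{proposition}\label{prop:core}
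Suppose that $\sigma(A)\subset G$ and that every unit vector $x$ satisfies
\begin{equation}\label{eq:hyp}
 \norm{(A+iR)x}\geq R,\qquad
 \Im m_x\geq h(\Re m_x)-\hat\nu(\Delta_x)\ \text{ if }|m_x|\leq10.
\end{equation}
Then $\M(G)\lesssim1$.
\end{proposition}

We keep these hypotheses until the end of the section. Put $\mu(t)=2\nu(t)+7\varepsilon t$, so that $D_\mu(1)\leq9\varepsilon$. For $|s|\leq4$ and $\rho=\norm{(A-\gamma(s))x}$,
\begin{equation}\label{eq:tangent}
 \Im\bigl(\overline{\gamma'(s)}(m_x-\gamma(s))\bigr)
 =\Im m_x-h(s)-\theta(s)(\Re m_x-s)\geq-\hat\mu(\rho).
\end{equation}
For $\rho\leq1$ this follows from \eqref{eq:semiconvex} and the second part of \eqref{eq:hyp}. For $\rho\geq1$ the first part gives $\Im m_x\geq-\norm{Ax}^2/(2R)\geq-\varepsilon\rho^2$, and the other two terms have modulus at most $5\varepsilon$ and $\varepsilon\rho$. Every scalar $z\in G$ satisfies \eqref{eq:hyp} in place of $A$, and hence also \eqref{eq:tangent}.

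For a closed interval $I\subseteq[-4,4]$, let $\beta_I$ be the oscillation of $\theta$ on $I$, and define
\[
 k_I(z)=\frac{|I|}{|I|+\dist(z,\gamma(I))},\qquad
 w_I(z)=\sup_{J\subseteq I}\beta_J\,N_{|I|}\bigl(\dist(z,\gamma(J))\bigr).
\]
Here $J$ runs over closed intervals and $N_t(r)=\min\{1,r/t\}^{1/2}$. The weight $w_I(z)$ discounts the bending that occurs close to $z$. Let $\mathcal I$ be the family of intervals $[jt,(j+2)t]\subseteq[-4,4]$ with $j\in\Z$ and $t\in\{4,2,1,\frac12,\dots\}$.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item For all $z\in G$,
\[
 \sum_{I\in\mathcal I}\bigl(w_I(z)+\mu(|I|)\bigr)k_I(z)^2\lesssim\varepsilon.
\]
\item For each $I\in\mathcal I$ there is a scalar holomorphic function $\psi_I$ on $G$ with
\[
 |\psi_I|^2\asymp w_I+\mu(|I|),\qquad
 \norm{\psi_I(A)^*v}\lesssim\norm{\psi_I(A)v}\quad(v\in H).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adding \eqref{eq:semiconvex} to the same inequality with $s,s'$ exchanged gives $\theta(s')-\theta(s)\geq-2\nu(s'-s)$ for $s<s'$. Therefore
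\begin{equation}\label{eq:osc}
 \beta_{[a,b]}\leq\theta(b)-\theta(a)+4\nu(b-a).
\end{equation}
Let $\gamma(s_*)$ be a point of $\gamma([-4,4])$ nearest to $z$, at distance $d$. Then $\dist(z,\gamma(J))\asymp d+\dist(s_*,J)$ for every $J$. For dyadic $r\leq8$, let $o_r$ be the sum of the oscillations of $\theta$ on the parts of $[s_*-2r,s_*-r]$ and $[s_*+r,s_*+2r]$ in $[-4,4]$. Telescoping \eqref{eq:osc} gives $\sum_ro_r\lesssim\varepsilon$.

If $s_*\notin J$, then $\beta_J$ is at most the sum of the $o_r$ with $\frac12\dist(s_*,J)\leq r\leq\dist(s_*,J)+|J|$. For $|I|=t$ we obtain
\[
 w_I(z)\lesssim\varepsilon N_t(d)+\sum_{r\lesssim t/k_I(z)}o_rN_t(r),
 \qquad d\leq t/k_I(z).
\]
For fixed $r>0$ and $t$, the sum of $k_I(z)^2$ over those $I\in\mathcal I$ of length $t$ with $k_I(z)\lesssim t/r$ is
\[
 \lesssim\sum_{j\geq1}\min\{t/r,1/j\}^2\lesssim\min\{1,t/r\}.
\]
The sum of $N_t(r)\min\{1,t/r\}$ over dyadic $t$ is bounded independently of $r$. Using this for each dyadic $r$ and for $r=d$, we get $\sum w_Ik_I^2\lesssim\varepsilon$. The remaining terms sum to $\lesssim\sum_t\mu(t)\lesssim\varepsilon$.

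(2) Put $t=|I|$ and $\delta=\mu(t)$. Subadditivity of $N_t$ gives $|w_I(z)-w_I(z')|\leq\beta_IN_t(|z-z'|)$. Let $p$ minimize $w_I$ on $\gamma(I)$. We claim that
\begin{equation}\label{eq:w}
 w_I(z)\asymp w_I(p)+\beta_IN_t(|z-p|).
\end{equation}
Only the lower bound needs proof. If $z_*\in\gamma(I)$ is nearest to $z$, then
\[
 w_I(p)\leq w_I(z_*)\leq\sqrt2\,w_I(z),\qquad
 \beta_IN_t(|z-z_*|)\leq w_I(z).
\]
Split $I$ into two closed intervals at the midpoint of $\Re p$ and $\Re z_*$. One of them has oscillation at least $\beta_I/2$, and its graph is at distance at least $|z_*-p|/4$ from $p$ or from $z_*$. So $\beta_IN_t(|z_*-p|)\lesssim w_I(p)+w_I(z_*)$, and \eqref{eq:w} follows.

Let $p=\gamma(s)$ and $\xi=-i\gamma'(s)/|\gamma'(s)|$. By \eqref{eq:tangent}, $(p,\xi)$ is $\mu$-supporting for $A$ and for each scalar in $G$. Define
\[
 f(z)=1-\frac{(1-2\delta^2)t\xi}{p+t\xi-z}=\frac{p-z+2\delta^2t\xi}{p+t\xi-z}.
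\]
Lemma \ref{lem:disks}(1) shows that $f$ is holomorphic on $G$, that $\Re f\geq0$ there, and that $\Re f(A)\geq0$. It also gives $|p+t\xi-z|\asymp t+|z-p|$ on $G$, whence $|f(z)|+\delta^2\asymp N_t(|z-p|)^2+\delta^2$. Set
\[
 \psi_I=\bigl(\beta_I^2f+w_I(p)^2+\delta^2\bigr)^{1/4}.
\]
The size of $\psi_I$ follows from \eqref{eq:w} and $\Re f\geq0$. The last assertion is Kato's inequality \cite[Theorem~1.1]{Ka}: if $T$ is bounded and $\Re T\geq0$, then $\norm{(T^*)^{1/4}v}\leq\tan(3\pi/8)\norm{T^{1/4}v}$.
\end{proof}

In the next two lemmas, $F$ is a $k\times k$ matrix function, holomorphic on $G$ and continuous on $\overline G$, with $\norm F\leq1$ and $F(\infty)=0$. Put
\[
 \Phi=3+F+F^*\ \text{ on }\Gamma,\qquad
 \widetilde F(z)=\frac1{2\pi i}\int_\Gamma\frac{F(\zeta)^*}{\zeta-z}\,d\zeta\quad(z\in G).
\]
Thus $1\leq\Phi\leq5$, and the Cauchy integral of $\Phi$ in $G$ is $F+\widetilde F$. For $I=[a,a+t]$, let
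\[
 \Lambda_I(z)=1+\log\frac t{\dist(\Re z,a+t\Z)}.
\]

\begin{lemma}\label{lem:cauchy}
For $z\in G$ and $I\subseteq[-4,4]$,
\[
 \norm{\widetilde F(z)}\lesssim1,\qquad
 \Bigl\|\int_{\gamma(I)}\frac{\Phi(\zeta)}{\zeta-z}\,d\zeta\Bigr\|\lesssim\Lambda_I(z).
\]
\end{lemma}

\begin{proof}
The scalar case of \eqref{eq:tangent} gives
\[
 \frac d{ds}\arg(\gamma(s)-z)\geq-\frac{\mu(|s-\Re z|)}{|s-\Re z|}\qquad(|s|\leq4),
\]
and the right side has integral $O(\varepsilon)$. On the rest of $\Gamma$, which is a circular arc, $\arg(\zeta-z)$ has variation at most $2\pi$. Its net change around $\Gamma$ is zero, so its total variation is $\lesssim1$. The first estimate follows, because $F(z)+\widetilde F(z)^*=\frac1\pi\int_\Gamma F\,d\arg(\zeta-z)$.

For the same reason, the contribution of $F^*$ to the second integral differs by $O(1)$ from the adjoint of the contribution of $F$. It remains to treat the holomorphic terms $3$ and $F$. If $\dist(z,\gamma(I))\geq|I|$, the bound is trivial. Otherwise, close the contour with the arc $\gamma(I)+5i|I|$ and two vertical segments. The residue and the upper arc contribute $O(1)$, and the segments contribute $O(\Lambda_I(z))$.
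\end{proof}

The following estimate takes the place of positivity of the double-layer potential.

\begin{lemma}\label{lem:layer}
We have $\norm{F(A)+\widetilde F(A)^*}\lesssim1+\varepsilon\M(G)^2$.
\end{lemma}

\begin{proof}
Fix a unit vector $x\in\C^k\otimes H$. Matrices act on the first factor and $A$ on the second. It suffices to prove
\begin{equation}\label{eq:goal}
 \Re\ip{(F+\widetilde F)(A)x}{x}\geq-C-C\varepsilon\M(G)^2.
\end{equation}
Indeed, applying this to all unimodular multiples of $F$ bounds the numerical radius of $F(A)+\widetilde F(A)^*$.

\emph{Step 1: the circular part.}
With $X(\zeta)=(\zeta-A)^{-1}x$,
\[
 2\pi\Re\ip{(F+\widetilde F)(A)x}{x}
 =\Im\int_\Gamma\ip{\Phi X}{x}\,d\zeta
 =\Im\int_\Gamma\ip{\Phi(A-\zeta)X}{X}\,d\bar\zeta.
\]
At a point $\zeta$ of the circle with unit tangent $e$, the first part of \eqref{eq:hyp} reads $\Im(\bar e(A-\zeta))\geq-(A-\zeta)^*(A-\zeta)/(2R)$. A circular arc of $\Gamma$ therefore contributes at least $-5\pi$. For $0\leq\tau\leq1$, let $I_0=[\tau-2,\tau+2]$. Write $\Phi_s=\Phi(\gamma(s))$, $X_s=X(\gamma(s))$ and
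\[
 Q_s(v)=\Im\bigl(\overline{\gamma'(s)}\ip{\Phi_s(A-\gamma(s))v}{v}\bigr).
\]
We must bound $\int_{I_0}Q_s(X_s)\,ds$ from below, and may do so on average in $\tau$. By \eqref{eq:tangent} and \eqref{eq:modulus}, for every $t>0$,
\[
 \Im\bigl(\overline{\gamma'}(A-\gamma)\bigr)\geq-\mu(t)\bigl(t+(A-\gamma)^*(A-\gamma)/t\bigr).
\]
Tensoring with $\Phi_s$ gives
\begin{equation}\label{eq:Q}
 Q_s(v)\geq-5\mu(t)\bigl(t\norm v^2+\norm{(A-\gamma(s))v}^2/t\bigr).
\end{equation}

\emph{Step 2: a martingale expansion.}
For an interval $I$, put
\[
 P_I=\int_I\gamma'\Phi_s\,ds,\qquad
 u_I(z)=P_I^{-1}\int_I\frac{\gamma'\Phi_s}{\gamma-z}\,ds.
\]
As $\Re P_I\geq|I|$, we have $\norm{P_I^{-1}}\leq1/|I|$. By construction,
\begin{equation}\label{eq:cancel}
 \int_I\gamma'\Phi_s\Bigl(\frac1{\gamma-z}-u_I(z)\Bigr)ds=0.
\end{equation}
Let $Y_s=X_s-u_I(A)x$. In the expansion of $\int_IQ_s(Y_s+v)\,ds$, the mixed term containing $Av$ is $\Im\ip{Av}{\int_I\gamma'\Phi_sY_s\,ds}$, which vanishes by \eqref{eq:cancel}. Collecting the other terms gives
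\begin{equation}\label{eq:expand}
 \int_IQ_s(Y_s+v)\,ds=\int_IQ_s(Y_s)\,ds+\int_IQ_s(v)\,ds+\Im\ip{b_I(A)x}{v},
\end{equation}
where $b_I$ is the holomorphic function
\[
 b_I(z)=\int_I\bigl(\overline{\gamma'}(z-\gamma)+\gamma'\bar\gamma\bigr)
 \Phi_s\Bigl(\frac1{\gamma-z}-u_I(z)\Bigr)ds.
\]
Bisect $I_0$ repeatedly. Put $v_{I_0}=u_{I_0}$, and $v_J=u_J-u_{J'}$ when $J$ is a half of $J'$. Iterating \eqref{eq:expand}, one generation at a time, yields
\begin{equation}\label{eq:martingale}
 \int_{I_0}Q_s(X_s)\,ds=\sum_J\Bigl(\int_JQ_s(v_J(A)x)\,ds+\Im\ip{b_J(A)x}{v_J(A)x}\Bigr).
\end{equation}
The remainder tends to zero because $X_s$ is uniformly continuous.

\emph{Step 3: pointwise bounds.}
Let $z\in G$, $t=|J|$ and $d=\dist(z,\gamma(J))$. Lemma \ref{lem:cauchy} and the definition of $u_J$ give
\begin{equation}\label{eq:u}
 \norm{u_J(z)}\lesssim\frac{\Lambda_J(z)}t,\qquad
 \Bigl\|u_J(z)-\frac1{\gamma(s)-z}\Bigr\|\lesssim\frac t{d^2}\quad(s\in J,\ d\geq t).
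\end{equation}
Since $\Lambda_{J'}\lesssim\Lambda_J$, it follows that
\begin{equation}\label{eq:v}
 \norm{v_J}\lesssim t^{-1}\Lambda_Jk_J^2\quad(J\neq I_0),\qquad
 \norm{v_{I_0}}\lesssim\Lambda_{I_0}k_{I_0}.
\end{equation}
We claim that also
\begin{equation}\label{eq:b}
 \norm{b_J}\lesssim t\,w_J\Lambda_Jk_J.
\end{equation}
Let $\gamma(s_*)\in\gamma(J)$ be nearest to $z$, and put
\[
 \ell(s)=\Im\bigl(\overline{\gamma'(s)}(z-\gamma(s))\bigr),\qquad
 e(s)=\ell(s)-\ell(s_*)\gamma'(s)/\gamma'(s_*).
\]
The first factor in the integrand of $b_J(z)$ is $2i\ell+\bar z\gamma'$. By \eqref{eq:cancel}, it may be replaced by $2ie$. Now $|\ell(s_*)/\gamma'(s_*)|\leq d$ and
\[
 \ell(s)-\ell(s_*)=(\theta(s_*)-\theta(s))(\Re z-s_*)+\int_s^{s_*}(\theta(s')-\theta(s))\,ds'.
\]
If $d\geq t$, then $|e|\lesssim d\beta_J=d\,w_J(z)$, and \eqref{eq:b} follows from \eqref{eq:u}. Suppose that $d<t$. Then $d\beta_J\leq w_J(z)(td)^{1/2}$. For $s'$ between $s$ and $s_*$, the graph over the interval joining $s$ to $s'$ is at distance at least $|s'-s_*|/2$ from $z$. Hence $|\theta(s')-\theta(s)|\leq w_J(z)(2t/|s'-s_*|)^{1/2}$, and so
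\[
 |e(s)|\lesssim w_J(z)\bigl(t\,|\gamma(s)-z|\bigr)^{1/2}.
\]
Integrating this against $|\gamma(s)-z|^{-1}+\Lambda_J(z)/t$ proves \eqref{eq:b}.

\emph{Step 4: summation.}
For $J=[a,a+t]$ with $jt\leq a<(j+1)t$, let $J^*=[jt,(j+2)t]\in\mathcal I$ and $\psi=\psi_{J^*}$. Note that $w_J\lesssim w_{J^*}$ and $k_J\lesssim k_{J^*}$. Lemma \ref{lem:weights}(2) gives
\begin{align*}
 |\ip{b_J(A)x}{v_J(A)x}|&=|\ip{(b_J/\psi)(A)x}{\psi(A)^*v_J(A)x}|\\
 &\lesssim\norm{(b_J/\psi)(A)x}\,\norm{(\psi v_J)(A)x}.
\end{align*}
Together with \eqref{eq:Q}, this bounds the $J$th term of \eqref{eq:martingale} below by $-C\sum_{i=1}^4\norm{g_{J,i}(A)x}^2$, where the four functions $g_{J,i}$ are
\[
 \mu(t)^{1/2}t\,v_J,\qquad\mu(t)^{1/2}(z-\gamma(a))v_J,\qquad
 \frac{b_J}{t\psi},\qquad t\psi v_J.
\]
By \eqref{eq:v} and \eqref{eq:b},
\[
 \sum_i\norm{g_{J,i}}^2\lesssim\bigl(w_{J^*}+\mu(|J^*|)\bigr)k_{J^*}^2\Lambda_J^2\qquad(J\neq I_0).
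\]
For $J=I_0$ the same sum is $\lesssim\varepsilon\Lambda_{I_0}^2$.

Now average over $\tau\in[0,1]$. The left endpoints $a$ of the intervals of length $t$ have mean density $\lesssim1/t$. For each $z$, the mean of $\Lambda_{[a,a+t]}(z)^2$ over $jt\leq a\leq(j+1)t$ is an absolute constant. Lemma \ref{lem:weights}(1) therefore gives
\[
 \sup_{z\in G}\int_0^1\sum_{J,i}\norm{g_{J,i}(z)}^2\,d\tau\lesssim\varepsilon,
\]
and \eqref{eq:column} yields \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Let $\kappa=\M(G)$. As in \cite{CP,RS}, we eliminate $\widetilde F(A)$ by multiplying by $F(A)$:
\[
 F(A)^*F(A)=\bigl(F(A)+\widetilde F(A)^*\bigr)^*F(A)-(\widetilde FF)(A).
\]
The last two lemmas give $\norm{F(A)}^2\lesssim\kappa+\varepsilon\kappa^3$. Continuity of $F$ on $\overline G$ is no restriction, since we may dilate in a conformal disk coordinate. Subtracting $F(\infty)$ shows that the supremum of $\norm{F(A)}$ over our functions is at least $(\kappa-1)/2$. Hence
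\[
 \kappa\leq C_1+C_1\varepsilon\kappa^2
\]
with $C_1\geq1$ absolute. If $\varepsilon<1/(4C_1^2)$, this excludes $\kappa=2C_1$.

For $0\leq\lambda\leq1$, let $G_\lambda$ be the domain defined by $\max\{h_0,h-\lambda\}$. This function satisfies \eqref{eq:semiconvex}, with slope $h_0'$ or $\theta$ according to which term is larger, and \eqref{eq:hyp} still holds. So $\M(G_\lambda)\neq2C_1$ for every $\lambda$.

By Carath\'eodory's kernel theorem, the normalized conformal maps $\varphi_\lambda:G_\lambda\cup\{\infty\}\to\mathbb D$ depend continuously on $\lambda$ near $\sigma(A)$. Thus $\varphi_\lambda(A)$ is a norm-continuous family with spectra in $\mathbb D$, and Cauchy's formula shows that $\M(G_\lambda)$ is continuous. Finally, $G_1$ is the exterior of the circle, so $\M(G_1)=1$ by the matrix-valued von Neumann inequality for $R(A+iR)^{-1}$. We conclude that $\M(G)<2C_1$.
\end{proof}

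\section{Intersections and transfer between scales}\label{sec:transfer}

We use Vitushkin's localization operator; see \cite[Chapters II and VIII]{Ga}. Let $\chi$ be smooth and compactly supported in a disk of radius $l$, with $|\chi|\leq1$ and $|\nabla\chi|\lesssim1/l$. For a measurable matrix function $F$, bounded on that disk, set $T_\chi F=\chi F-\frac1{\pi z}*(F\bar\partial\chi)$. Then
\begin{equation}\label{eq:vitushkin}
 \bar\partial T_\chi F=\chi\bar\partial F,\qquad
 \norm{T_\chi F}_\infty\lesssim\sup_{\operatorname{supp}\chi}\norm F,
\end{equation}
with derivatives taken as distributions. Functions on open sets are extended by zero. We also note that, for scalar holomorphic functions $g_j$ on $G\supseteq\sigma(A)$ and operators $Z_j$,
\begin{equation}\label{eq:rowcol}
 \Bigl\|\sum_jg_j(A)Z_jg_j(A)\Bigr\|\leq\M(G)^2\sup_j\norm{Z_j}\,\sup_G\sum_j|g_j|^2,
\end{equation}
since each finite sum is the product of a row, a diagonal and a column.

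\begin{lemma}\label{lem:intersection}
Let $G_1,\dots,G_N$ be images under rigid motions of domains of the kind considered in Section \ref{sec:core}, all with the same $R$. Suppose that they contain $\sigma(A)$ and that their complements meet a common disk of radius $R$. Then
\[
 \M(G_1\cap\dots\cap G_N)\leq C_N\prod_{i=1}^N\M(G_i)^2,
\]
where $C_N$ depends only on $N$.
\end{lemma}

\begin{proof}
Put $G=G_N$ and $G'=G_1\cap\dots\cap G_{N-1}$. By induction, it suffices to show that $\M(G\cap G')\leq C_N\M(G)^2\M(G')$. Take a Whitney partition of unity $(\chi_j)$ on $G$, supported in disks $U_j$ with centres $z_j$ and radii $l_j=\dist(z_j,\partial G)/4$, such that the doubles $2U_j$ have bounded overlap. Keep only those $j$ for which $U_j$ meets $\partial G'$. Then $l_j\lesssim R$, and $2U_j$ contains length $\gtrsim l_j$ of the curves $\partial G_i$, $i<N$.

Let $\varphi$ be any conformal map of $G\cup\{\infty\}$ onto $\mathbb D$. The function $\sqrt{\varphi'}$ lies in the Smirnov class $E^2(G)$ and vanishes at infinity. It is therefore the Cauchy integral of its boundary values, whose squared $L^2$ norm is $2\pi$. David's theorem \cite{Da} states that, for two curves whose length in every disk is at most $L$ times its radius, the Cauchy integral is bounded from $L^2$ of one to $L^2$ of the other, with norm depending only on $L$. Our curves have $L\lesssim1$, so $\int_{G\cap\partial G_i}|\varphi'|\,|dz|\lesssim1$. Since $l_j\lesssim\operatorname{diam}\partial G$, Koebe's theorems give $1-|\varphi(z_j)|^2\lesssim l_j\inf_{2U_j}|\varphi'|$. Consequently,
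\begin{equation}\label{eq:carleson}
 \sum_j\bigl(1-|\varphi(z_j)|^2\bigr)\lesssim N.
\end{equation}

We now follow Jones's construction \cite{Jo}. Fix $\varphi$, order the points $a_j=\varphi(z_j)$ by increasing modulus, and define
\[
 s_j=\sum_{i\geq j}(1-|a_i|^2)\frac{1+\bar a_i\varphi}{1-\bar a_i\varphi},\qquad
 g_j=\frac{1-|a_j|^2}{1-\bar a_j\varphi}\,e^{-s_j/2}.
\]
Then $|g_j|^2\leq(\Re s_j-\Re s_{j+1})e^{-\Re s_j}$, so $\sum_j|g_j|^2\leq1$. Applying \eqref{eq:carleson} to $(\varphi-a_j)/(1-\bar a_j\varphi)$ gives
\[
 \Re s_j(z_j)\leq2\sum_{i\geq j}\frac{(1-|a_i|^2)(1-|a_j|^2)}{|1-\bar a_ia_j|^2}\lesssim N.
\]
As $g_j$ has no zeros, Harnack's inequality shows that $|g_j|\geq e^{-CN}$ on $U_j$.

Let $F$ be holomorphic on $G\cap G'$ with $\norm F\leq1$. Within $G$, the distribution $\bar\partial F$ is supported on $\partial G'$. By \eqref{eq:vitushkin}, the functions $F_j=T_{\chi_j}(F/g_j^2)$ are holomorphic on $G'$ and bounded by $C_N$. The function $F_0=F-\sum_jg_j^2F_j$ is bounded by $C_N$ and satisfies $\bar\partial F_0=0$ in $G$, so it is holomorphic there. The series converges locally uniformly on $G\cap G'$. Thus $F(A)=F_0(A)+\sum_jg_j(A)F_j(A)g_j(A)$, and \eqref{eq:rowcol} finishes the proof.
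\end{proof}

\begin{proposition}\label{prop:local}
There is an absolute constant $\varepsilon_0\in(0,1)$ with the following property. If $E\subseteq E_\omega(A)$ is compact and lies in a closed disk of radius $r$, where $D_\omega(r)\leq\varepsilon_0$, then $\M(\C\setminus E)\lesssim1$.
\end{proposition}

\begin{proof}
Let $\eta>0$ be a small absolute constant and $\varepsilon_0=\eta^2$. Rescale $A$ and $\omega$ so that $r=R=1/\eta$. The $\omega$-supporting pairs $(z,\xi)$ with $z\in E$ form a compact set. Cover it by $N=N(\eta)$ nonempty compact subsets, in each of which, after a rigid motion,
\[
 |z-i\eta|\leq\eta^3,\qquad|\xi+i|\leq\eta^3.
\]
For each subset we construct a domain to which Proposition \ref{prop:core} applies and which omits all the corresponding points $z$. The intersection of these domains lies in $\C\setminus E$, so the result will follow from Lemma \ref{lem:intersection}.

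Put $\nu(t)=256\omega(t)+16\eta t$. For a pair $(z,\xi)$ in the subset, let $L$ be the affine function whose graph passes through $z$ and is perpendicular to $\xi$. With $a=|s-\Re z|$, set
\begin{equation}\label{eq:g}
 g(s)=L(s)-\frac12\int_0^a\nu(t)\,dt\leq L(s)-64\hat\omega(a)-4\eta a^2.
\end{equation}
Let $h$ be the pointwise maximum of $h_0$ and all these functions, and let $\theta(s)$ be the derivative of one that attains the maximum at $s$. For $1\leq|s|\leq10$ we have $g(s)<2\eta-3\eta s^2\leq h_0(s)$. The derivatives $g'$ and $h_0'$ are $O(\eta)$ and have modulus of continuity at most $\nu$. So the standing assumptions of Section \ref{sec:core} hold with $\varepsilon=C\eta$. Since $g(\Re z)=\Im z>0$, the resulting domain $G$ omits each $z$.

We verify \eqref{eq:hyp}. The point $\zeta=z+2R\xi$ satisfies $|\zeta+iR|\leq R-\eta+3\eta^2$, and Lemma \ref{lem:disks}(1) gives $\norm{(A-\zeta)x}\geq2R-16\eta^3$. Therefore
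\begin{equation}\label{eq:bigdisk}
 \norm{(A+iR)x}\geq R+\eta/2.
\end{equation}
Let $|m_x|\leq10$. Then \eqref{eq:bigdisk} implies $\Im m_x\geq h_0(\Re m_x)-\eta\Delta_x^2$. Next put $s=\Re m_x$, $a=|s-\Re z|$ and $y=L(s)-\Im m_x\leq11$. If $y>0$, then \eqref{eq:support} gives
\[
 y/2\leq\hat\omega(2a+y+\Delta_x)\leq16\bigl(\hat\omega(a)+\hat\omega(y)+\hat\omega(\Delta_x)\bigr).
\]
As $\omega(11)\leq1/64$, it follows that $y\leq64\hat\omega(a)+64\hat\omega(\Delta_x)$. By \eqref{eq:g},
\begin{equation}\label{eq:above}
 \Im m_x\geq g(\Re m_x)+4\eta|\Re(m_x-z)|^2-\hat\nu(\Delta_x).
\end{equation}
This proves \eqref{eq:hyp}.

An approximate eigenvalue of $A$ is a limit of points $m_x$ with $\Delta_x\to0$. By \eqref{eq:bigdisk} and \eqref{eq:above}, an approximate eigenvalue outside $G$ would have to be one of the points $z$. These are resolvent points. Since $\C\setminus G$ is connected and contains them, $\sigma(A)\subset G$.
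\end{proof}

\begin{theorem}\label{thm:removal}
If $E\subseteq E_\omega(A)$ is compact and lies in a closed disk of radius $r$, then
\[
 \M(\C\setminus E)\leq Ce^{CD_\omega(r)},
\]
where $C$ is absolute.
\end{theorem}

\begin{proof}
Assume that $D_\omega(r)<\infty$, and let $M(r)$ be the supremum of $\M(\C\setminus E)$ over all such sets $E$. Put $\varepsilon_1=\varepsilon_0/42$. We claim that
\begin{align}
 M(r)&\lesssim M(r/2),\label{eq:halve}\\
 M(r)&\lesssim M(s)\quad\text{if }0<s<r,\ \ \omega(r)\leq\varepsilon_1,\ \ D_\omega(r)-D_\omega(s)\leq\varepsilon_1.\label{eq:jump}
\end{align}
Let $F$ be holomorphic on $\C\setminus E$ with $\norm F\leq1$. Given $s<r$, choose a maximal $s/2$-separated set $\{z_j\}\subseteq E$. Take cutoffs $\chi_j$ as in \eqref{eq:vitushkin}, supported in the disks $|z-z_j|<s$ and summing to $1$ near $E$.

For $s=r/2$ there are boundedly many cutoffs, and $F-\sum_jT_{\chi_j}F$ is a bounded entire function, hence a constant. This gives \eqref{eq:halve}.

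For \eqref{eq:jump}, choose supporting pairs $(z_j,\xi_j)$, and let $E'$ be the union of the closed disks with centres $\zeta_j=z_j+s\xi_j$ and radius $s/2$. By Lemma \ref{lem:disks}(2), $E'\subseteq E_{7\omega_s}(A)$. This set lies in a disk of radius $3r$, and
\[
 D_{7\omega_s}(3r)\leq21\bigl(\omega(s)+\varepsilon_1\bigr)\leq\varepsilon_0.
\]
Hence $\M(\C\setminus E')\lesssim1$ by Proposition \ref{prop:local}. Put
\[
 g_j(z)=\frac{s^2}{(z-\zeta_j)^2},\qquad F_j=T_{\chi_j}(F/g_j^2),\qquad F_0=F-\sum_jg_j^2F_j.
\]
Each $F_j$ is $O(1)$ and holomorphic off $E\cap\operatorname{supp}\chi_j$, so $\norm{F_j(A)}\lesssim M(s)$. The separation of the $z_j$ gives $\sum_j|g_j|^2\lesssim1$ off $E'$. Thus $F_0$ is $O(1)$ off $E'$, and it is holomorphic there by \eqref{eq:vitushkin}. Now \eqref{eq:rowcol}, with $G=\C\setminus E'$, proves \eqref{eq:jump}.

Suppose that $D_\omega(r)>\varepsilon_0$. If $\omega(r)\leq\varepsilon_1$, use \eqref{eq:jump} with $D_\omega(s)=D_\omega(r)-\varepsilon_1$. Otherwise use \eqref{eq:halve}, noting that $D_\omega(r)-D_\omega(r/2)\geq\omega(r)/2$. Each step lowers the Dini integral by at least $\varepsilon_1/2$. After at most $2D_\omega(r)/\varepsilon_1$ steps, Proposition \ref{prop:local} applies.
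\end{proof}

\section{Spectral constants inside the numerical range}

Write $\mathfrak C_\omega\in[1,\infty]$ for the best complete spectral constant of $W_\omega(A)$ that is valid for all $A$ with $W_\omega(A)\subseteq\overline{\mathbb D}$. Replacing $\omega$ by $\min\{1,\omega\}$ does not change \eqref{eq:support}, so nothing is lost by assuming $\omega\leq1$.

\begin{theorem}\label{thm:main}
The estimate \eqref{eq:main} holds for every modulus $\omega$ and every operator $A$ for which $W_\omega(A)$ lies in a closed disk of radius $r$. If $\omega\leq1$, then
\[
 e^{D_\omega(1)/400}\leq\mathfrak C_\omega\leq Ce^{CD_\omega(1)}.
\]
The lower bound holds already for matrices and scalar polynomials. If $D_\omega(1)=\infty$, there is an operator $A$ for which $W_\omega(A)$ is not a $C$-spectral set for any $C$.
\end{theorem}

\begin{proof}
Let $F$ be holomorphic near $W_\omega(A)$, with $\norm F<1$ on that set. Choose an open neighbourhood $V$ of $W_\omega(A)$, contained in a disk of radius $2r$, on which $F$ is holomorphic and $\norm F<1$. Then $E=\partial V$ is a compact subset of $E_\omega(A)$. The function equal to $F$ on $V$ and to zero outside $\overline V$ is holomorphic on $\C\setminus E$. Theorem \ref{thm:removal} and $D_\omega(2r)\leq2D_\omega(r)$ give \eqref{eq:main}.

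For the lower bound, let $2\leq N\leq\infty$ and $a_j=\hat\omega(1/j)/200$. On the space with orthonormal basis $(e_j)_{j=1}^N$, define
\[
 Se_j=e_{j+1},\qquad Ae_j=(1+a_j)e_{j+1},
\]
with $e_{N+1}=0$ if $N$ is finite. Shifts of this kind are familiar from the study of the Kreiss condition; see \cite{BBMP,CTY}. For a unit vector $x$, Hardy's inequality gives $\sum_j|x_j|^2/j^2\leq4\norm{(S-1)x}^2$. In particular, $\norm{(A-S)x}\leq\frac12\norm{(S-1)x}$. So with $\rho=\norm{(A-1)x}$ we have $\sum_j|x_j|^2/j^2\leq16\rho^2$. Using $a_j\leq4a_{j+1}$ and \eqref{eq:modulus},
\[
 \Re(m_x-1)\leq\sum_ja_j|x_jx_{j+1}|\leq\frac52\sum_ja_j|x_j|^2
 \leq\frac{\omega(\rho)}{80}(\rho+16\rho)\leq\frac14\hat\omega(\rho).
\]
If $z=1+d$ with $d>0$ and $\rho'=\norm{(A-z)x}$, it follows that
\[
 \Re(m_x-z)\leq-d+\tfrac14\hat\omega(\rho'+d)\leq-d+\hat\omega(d)+\hat\omega(\rho')\leq\hat\omega(\rho').
\]
The operator $A$ is unitarily equivalent to its unimodular multiples, and its spectral radius is at most $1$ because $a_j\to0$. Hence $W_\omega(A)\subseteq\overline{\mathbb D}$. On the other hand, for $n<N$,
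\[
 \norm{A^n}\geq\prod_{j=1}^n(1+a_j)\geq\exp\Bigl(\frac1{400}\int_{1/(n+1)}^1\omega(t)\,\frac{dt}t\Bigr).
\]
Letting $n\to\infty$, with $N=n+1$ or $N=\infty$, completes the proof.
\end{proof}

\section{Transfer to nonconvex sets}

Call a compact set $K$ \emph{$\omega$-convex} if for every $z\notin K$ there is a unimodular $\xi$ with
\[
 \Re\bar\xi(w-z)\leq\hat\omega(|w-z|)\qquad(w\in K).
\]
For $\omega=0$ this is convexity, and for linear $\omega$ it is an exterior disk condition. When $D_\omega(1)<\infty$ it is the exterior Dini condition referred to in the introduction.

\begin{theorem}\label{thm:geometric}
Let $K\subseteq\overline{\mathbb D}$ be $\omega$-convex, where $D_\omega(1)<\infty$. Then $K$ is a complete $Ce^{CD_\omega(1)}$-spectral set for every operator satisfying \eqref{eq:R}, with $C$ absolute.
\end{theorem}

\begin{proof}
Let $z\notin K$, choose $\xi$ as in the definition, and put $\rho=\norm{(A-z)x}$ for a unit vector $x$. If $\omega(r)\leq1/4$, the scalar case of Lemma \ref{lem:disks}(1) gives $\dist(z+r\xi,K)\geq(1-2\omega(r)^2)r$. By \eqref{eq:R}, the same lower bound holds for $\norm{(A-z-r\xi)x}$. Squaring it gives
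\[
 \Re\bar\xi(m_x-z)\leq\frac{\rho^2}{2r}+8r\omega(r)^2.
\]
This also holds when $\omega(r)>1/4$, since the right side is then at least $\rho$. Let $\delta(t)=\omega(\sqrt t)+\sqrt t$ and take $r=\rho/\delta(\rho)\leq\sqrt\rho$. The right side is then at most $9\rho\,\delta(\rho)$. Thus $W_{9\delta}(A)\subseteq K$. Since $D_{9\delta}(1)=18D_\omega(1)+18$, Theorem \ref{thm:main} applies.
\end{proof}

By the theorems of Paulsen and Arveson \cite[Chapters 7 and 9]{Pa}, such an $A$ is similar, with the same bound on the condition number, to an operator having a normal $\partial K$-dilation. This covers every hyponormal operator with spectrum in $K$, as these satisfy \eqref{eq:R}. If $K$ has area zero, rational functions are dense in $C(K)$, and $A$ is similar to a normal operator. For $C^{1,\alpha}$ Jordan curves, the last conclusion is contained in \cite{DEY2}.

It remains to show that \eqref{eq:R} does not suffice for general domains. We adapt the construction of operators with unbounded imaginary powers from conditional bases \cite{BC}.

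\begin{lemma}\label{lem:sector}
Given $0<\alpha<\pi/2$ and $r,L>0$, there are $\rho\in(0,r)$ and a matrix $A$ with positive eigenvalues such that $\norm A\leq r/2$, $\norm{A^{i\pi}}\geq L$, and \eqref{eq:R} holds for the set
\[
 \Sigma=\{0\}\cup\{z:\rho\leq|z|\leq r,\ |\arg z|\leq\pi/2+\alpha\}.
\]
\end{lemma}

\begin{proof}
For $z\neq0$ with $\Re z\leq0$, the sequence $z/(z-e^{-j})$, $j\in\Z$, has modulus at most $1$ and variation at most $\pi/2$. Consider it as a Fourier multiplier on $L^2((-\pi,\pi),|t|^a\,dt)$. For $a=0$ its norm is at most $1$. For $a=1/2$ the Fourier partial sum projections are uniformly bounded, since $|t|^{1/2}$ is an $A_2$ weight, so its norm is $\lesssim1$. By interpolation with change of measure \cite{SW}, the norm is at most $C^{2a}$ for $0\leq a\leq1/2$. Fix $a>0$ in this range with $C^{2a}\leq1/\cos\alpha$.

Let $A$ act on the span of $1,e^{it},\dots,e^{iNt}$ by $Ae^{ijt}=e^{-j}e^{ijt}$. Then
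\begin{equation}\label{eq:sectorial}
 \norm{(z-A)^{-1}}\leq\frac1{|z|\cos\alpha}\qquad(\Re z\leq0,\ z\neq0).
\end{equation}
The operator $A^{i\pi}$ is translation by $\pi$, which is unbounded on the weighted space. Trigonometric polynomials are dense and multiplication by $e^{it}$ is isometric, so $\norm{A^{i\pi}}\geq L$ for large $N$. Both properties are preserved when $A$ is multiplied by a positive number. We may thus assume $\norm A\leq\frac12r\sin^2\alpha$.

Take $\rho$ small, so that in particular $\sigma(A)\subset\Sigma$, and let $z\notin\Sigma$. If $|z|\geq r$, some point of $\Sigma$ of modulus $r\sin\alpha$ makes an angle at most $\pi/2-\alpha$ with $z$. Then $\dist(z,\Sigma)\leq|z|-\frac12r\sin^2\alpha$, and the Neumann series gives \eqref{eq:R}. If $\rho/\sin\alpha\leq|z|\leq r$, projection onto the nearer bounding ray gives $\dist(z,\Sigma)\leq|z|\cos\alpha$, and \eqref{eq:sectorial} applies. If $|z|\leq\rho/\sin\alpha$, then $\norm{(z-A)^{-1}}\leq1/|z|$ for small $\rho$, because $A$ is invertible.
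\end{proof}

Say that $K$ has the \emph{Crouzeix property} if, for some $C$, it is a $C$-spectral set for every matrix satisfying \eqref{eq:R}.

\begin{theorem}\label{thm:corners}
\begin{enumerate}
\item Let $K$ be a closed Jordan domain bounded by finitely many Dini-smooth arcs that meet at interior angles in $(0,2\pi)$. Then $K$ has the Crouzeix property if and only if no angle exceeds $\pi$. In particular, a polygon has it if and only if it is convex.
\item There is a closed Jordan domain with $C^1$ boundary that does not have the Crouzeix property.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that no angle exceeds $\pi$. Near each boundary point, $K$ is the intersection of at most two rotated epigraphs of functions whose derivatives have a Dini modulus $\omega_0$. A nearby point $z\notin K$ lies below one of the graphs. The downward normal at the point of that graph above $z$ satisfies the defining inequality of $\omega_0$-convexity for all $w\in K$ within a fixed distance $r_0$ of $z$. Hence $K$ is $\omega$-convex for $\omega(t)=\omega_0(t)+t/r_0$, and Theorem \ref{thm:geometric} applies after rescaling.

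If some angle exceeds $\pi$, move its vertex to $0$ and its bisector to the positive axis. For small $\alpha$ and $r$, the set $K$ contains every $\Sigma$ of Lemma \ref{lem:sector} and misses $[-r,0)$. The matrices of that lemma then satisfy \eqref{eq:R} for $K$. For $0<\delta<r$, the principal power
\[
 f_\delta(z)=\Bigl(\frac{z+\delta}{z+r}\Bigr)^{i\pi}
\]
is holomorphic near $K$ and bounded by $e^{\pi^2}$. As $\delta\to0$, we have $f_\delta(A)\to A^{i\pi}(A+r)^{-i\pi}$. Since $\norm A\leq r/2$ gives $\norm{(A+r)^{i\pi}}\leq2^\pi$, the limit has norm at least $2^{-\pi}L$. As $L$ is arbitrary, the Crouzeix property fails.

(2) For $j\geq2$, apply Lemma \ref{lem:sector} with $r=1$, $\alpha=1/j$ and $L=j$. We may assume that the resulting radii $\rho_j$ decrease to zero. Choose a continuous increasing function $\vartheta$ with $\vartheta(0)=0$ and $\vartheta(\rho_j/4)\geq2\tan(1/j)$. Then $g(y)=\int_0^{|y|}\vartheta$ is $C^1$, and
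\[
 \{z:|z|\leq1,\ \Re z\geq-g(\Im z)\}
\]
contains all the sets $\Sigma_j$. Complete the arc $\Re z=-g(\Im z)$, $|\Im z|\leq2$, to the $C^1$ boundary of a closed Jordan domain that contains this set and misses $[-1,0)$. The functions $f_\delta$ show, as in (1), that this domain does not have the Crouzeix property.
\end{proof}

\end{document}
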